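\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tK}{\widetilde{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hw}{\hat w}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{Finite heat kernels for higher-order operators in several variables}
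\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a nonsingular form of degree $N\geq3$ in $n$ variables, and let $\mathcal L=P(\partial)+\sum_{|\gamma|\leq N-2}u_\gamma(x)\partial^\gamma$ have smooth coefficients in a ball. We determine when the heat kernel expansion of $\mathcal L$ has finitely many terms. This happens exactly when the coefficients are rational functions vanishing at infinity, their poles lie on finitely many hyperplanes, and a locus condition holds on each hyperplane. Equivalently, $\mathcal L$ is a rational Darboux transform of $P(\partial)$ with coefficients vanishing at infinity. The case $n=1$ is due to Iliev. For $n>1$ the result is the analog, in every order $N\geq 3$, of the Chalykh--Feigin--Veselov conjecture on Hadamard's problem. It follows that all these operators are bispectral, and that no nonzero potential $u$ makes the heat kernel of $P(\partial)+u(x)$ finite.
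\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

For small times, the heat kernel of a Schr\"odinger operator $\Delta+u(x)$ is a Gaussian multiplied by a power series in $t$. Deciding when this series breaks off is a form of Hadamard's problem on Huygens' principle \cite{Hadamard}. In one variable the answer goes back to Lagnese and Stellmacher \cite{LS}. In several variables, Berest and Veselov \cite{BV94} found examples attached to Coxeter groups, and Chalykh, Feigin and Veselov \cite{CFV} showed that every locus configuration of hyperplanes gives an example. They proved the converse assuming that Hadamard's coefficients are rational, and conjectured that it holds without this assumption.

For partial differential operators of higher order, Berest and Molchanov \cite{BM} gave a sufficient condition, in terms of iterated commutators, for the fundamental solutions to have finite expansions. Examples, with applications to Petrovsky's lacunas, were constructed by Berest \cite{Be} and by Berest and Kasman \cite{BK}. As far as we know, a converse has been available only for ordinary differential operators. There Iliev \cite{Iliev} proved that the operators of order $N$ with a finite heat kernel are those coming from the Grassmannian $\mathrm{Gr}_0^{(N)}$ of Segal and Wilson \cite{SW}.

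Here we prove the converse in any number of variables. We consider the equation
\begin{equation}\label{1.1}
\pd_t\cH=\cL\cH,\qquad \cL=P(\pd)+\sum_{|\gamma|\leq N-2}u_\gamma(x)\pd^\gamma,
\end{equation}
where the $u_\gamma$ are smooth complex-valued functions on a ball $\Omega\subset\mathbb R^n$, and $P$ is a homogeneous polynomial of degree $N\geq3$. We assume that $P$ is {\em nonsingular}, that is, $\nabla P$ has no complex zeros other than the origin. We show that the heat kernel is finite if and only if the $u_\gamma$ are rational, vanish at infinity, have poles only on hyperplanes, and satisfy a locus condition on each of these. In particular, the condition of Berest and Molchanov is also necessary. Every $P$ admits nontrivial examples, but in contrast with the second-order case, none of them has the form $P(\pd)+u(x)$.

The main difficulty is to prove rationality, since nothing is assumed about $\cL$ outside the ball. For $n=1$ the proof in \cite{Iliev} uses the theory of Burchnall and Chaundy, which is not available here. We first use the independence of iterated integrals to construct a wave operator $S$ whose coefficients lie in the differential field generated by $x$ and the $u_\gamma$. Two embeddings of this field then give two wave operators, and the finiteness of the heat kernel restricts the poles of their quotient so strongly that the field must be $\C(x)$.

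We comment on the hypotheses. Rationality can fail if $P$ is singular, see Example~\ref{ex7.3}. The assumption $N\geq3$ is used in Lemma~\ref{le5.3}(a), and second-order operators are not treated. As in \cite{Iliev}, there are no terms of order $N-1$; for $n>1$ this is a restriction and not merely a normalization.

In Section~\ref{se2} we define Hadamard's coefficients for \eqref{1.1}, and in Section~\ref{se3} we relate them to formal pseudo-differential operators. The wave operator is constructed in Section~\ref{se4}, and rationality is proved in Section~\ref{se5}. Section~\ref{se6} contains the main result, Theorem~\ref{th6.1}. We give examples in Section~\ref{se7}, and we discuss commuting operators and bispectrality in Section~\ref{se8}.

\section{The heat kernel in several variables}\label{se2}

We write $v=\nabla P$, and $\pd_\eta=\eta\cdot\pd_\xi$ for $\eta\in\C^n$. Since $P$ is nonsingular, the map $v:\C^n\to\C^n$ is finite, the Hessian matrix $P''$ is generically invertible, and $\C[\xi]$ is a free module over $\C[v]=\C[v_1,\dots,v_n]$. We fix a basis of monomials $\xi^\beta$, $\beta\in B$. It has $(N-1)^n$ elements and contains $1$. Unless another variable is specified, {\em degree} refers to the grading
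$$\deg\xi_i=1,\qquad \deg t=1-N,\qquad \deg x_i=\deg y_i=0.$$

An {\em amplitude} is a polynomial $a$ in $t^{\pm1}$ and $\xi$ with coefficients in $C^\infty(\Omega\times\Omega)$. If $\operatorname{Re}P(i\xi)<0$ for real $\xi\neq0$, we put
$$[a]=\frac{1}{(2\pi i)^n}\int_{i\mathbb R^n}a(x,y,t,\xi)\,e^{(x-y)\cdot\xi+tP(\xi)}\,d\xi .$$
Then $[1]$ is the fundamental solution of $\pd_t-P(\pd)$, and $[\xi^\beta]=\pd_x^\beta[1]$. Setting
$$w=y-x,\qquad \hw=tv(\xi)+\pd_\xi=e^{-tP}\pd_\xi\, e^{tP},$$
we have
\begin{equation}\label{2.1}
\pd_{x_i}[a]=[(\pd_{x_i}+\xi_i)a],\qquad \pd_t[a]=[(\pd_t+P)a],\qquad [w_ia]=[\hw_ia].
\end{equation}
For general $P$ we define $[a]$ as the class of $a$ modulo the last relation, with derivatives given by the first two. Comparing leading terms in $\xi$, we see that $\C[t^{\pm1},\xi]$ is a free $\C[\hw]$-module with basis $t^k\xi^\beta$. Hence the classes $t^k[\xi^\beta]$, with $k\in\mathbb Z$ and $\beta\in B$, form a basis over $C^\infty(\Omega\times\Omega)$. Reduction to this basis does not raise the degree, and in the top degree it replaces $tv$ by $w$.

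The {\em heat kernel} of $\cL$ is a formal solution of \eqref{1.1} of the form
\begin{equation}\label{2.2}
\cH(x,y,t)=[1]+\sum_{k=1}^\infty\sum_{\beta\in B}H_k^\beta(x,y)\,t^k\,[\xi^\beta],
\end{equation}
with smooth {\em Hadamard's coefficients} $H_k^\beta$. For $n=1$ this is the expansion in Airy-type functions used in \cite{Iliev}. We call $\cH$ {\em finite} if all but finitely many of the $H_k^\beta$ vanish identically.

By \eqref{2.1}, we have $(\pd_t-\cL)[a]=[(\pd_t-\delta)a]$, where
\begin{equation}\label{2.3}
\delta=\cL(x,\pd_x+\xi)-P(\xi)=D+\cR,\qquad D=v(\xi)\cdot\pd_x,
\end{equation}
and the coefficients of $\cR$ have degree at most $N-2$.

\begin{Proposition}\label{pr2.1}
The heat kernel exists, and it is unique for each fixed $y$. The Taylor coefficients of $H_k^\beta(x,x+w)$ at $w=0$ are differential polynomials in the $u_\gamma(x)$.
\end{Proposition}

\begin{proof}
Since $[tDa]=[(w-\pd_\xi)\cdot\pd_xa]$, the series $\sum_k t^k[a_k]$ solves \eqref{1.1} if $a_0=1$ and
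$$\bigl(k+(x-y)\cdot\pd_x+\pd_\xi\cdot\pd_x\bigr)a_k=\cR a_{k-1},\qquad k\geq1.$$
The operator $k+(x-y)\cdot\pd_x$ has the inverse $f\mapsto\int_0^1s^{k-1}f(y+s(x-y),y)\,ds$, and $\pd_\xi\cdot\pd_x$ lowers the degree. We thus obtain polynomials $a_k$ in $\xi$ of degree at most $k(N-2)$, whose Taylor coefficients on the diagonal are differential polynomials in the $u_\gamma$. As $t^ka_k$ has degree at most $-k$, its reduction to the basis involves only powers $t^l$ with $l\geq k/(N-1)$. This gives \eqref{2.2}.

Suppose there are two solutions, and let $h=\sum h^\beta(x,y)t^{k_\beta}\xi^\beta$ be the part of highest degree of their difference. Then $(\pd_t-D)h$ vanishes when $w=tv$. If $v(\xi)=y-x$, the function $t\mapsto h(y-tv,y,t,\xi)$ is therefore constant on $[0,1]$, and it vanishes at $t=0$. So $\sum h^\beta(x,y)\xi^\beta=0$ on the fiber $v^{-1}(y-x)$. For generic $x$ the $\xi^\beta$ are linearly independent on this fiber, and hence $h=0$.
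\end{proof}

\section{Hadamard's coefficients and pseudo-differential operators}\label{se3}

In Sections~\ref{se3}--\ref{se5} we fix a point $p\in\Omega$ and replace all functions by their Taylor series at $p$. A {\em differential field} is an extension of $\C(x)$ with commuting derivations extending the $\pd_{x_i}$. Let $\K$ be the differential subfield of $\operatorname{Frac}\C[[x-p]]$ generated by the $u_\gamma$. Its field of constants is $\C$. By Proposition~\ref{pr2.1}, we can regard $H_k^\beta(x,x+w)$ as an element $H_k^\beta(w)$ of $\K[[w]]$.

Put $\M=\K(\xi)((t))$. A {\em symbol} is a formal sum $X=\sum_{j\geq j_1}X_j$, whose {\em component} $X_j\in\M$ is homogeneous of degree $-j$. With the product
$$X\circ Y=\sum_\gamma\frac1{\gamma!}\,\pd_\xi^\gamma X\,\pd_x^\gamma Y,$$
symbols form an associative ring without zero divisors. Those independent of $t$ are the formal pseudo-differential operators. We identify a differential operator $\sum a_\gamma(x)\pd^\gamma$ with $\sum a_\gamma(x)\xi^\gamma$. Then $\delta X=\cL\circ X-X\circ P$, and the symbol of $e^{t\cL}e^{-tP(\pd)}$ is
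$$\cE=e^{t\delta}1=1+\cE_1+\cE_2+\cdots,\qquad \cE_j\in t\,\K[\xi][[t]]\quad\text{for }j\geq1 .$$

Let $\rho(\xi,\zeta)=P(\xi+\zeta)-P(\xi)-v(\xi)\cdot\zeta$. The ring $\K[[w]]$ acts on symbols by
\begin{equation}\label{3.1}
G(\hw)X=\sum_\gamma\frac{(\pd_w^\gamma G)(tv)}{\gamma!}\;\pd_\zeta^\gamma\Bigl(e^{t\rho(\xi,\zeta)}X(\xi+\zeta)\Bigr)\Big|_{\zeta=0}.
\end{equation}
The term with $\gamma=0$ is $G(tv)X$, and the term with index $\gamma$ lowers the degree by at least $|\gamma|/2$. Thus each component of \eqref{3.1} is a finite sum. Note also that, because the $\xi^\beta$ are free over $\C[v]$,
\begin{equation}\label{3.2}
\sum_{k,\beta}G_k^\beta(tv)\,t^k\xi^\beta=0\quad\text{implies that all }G_k^\beta=0,
\end{equation}
for any finite family of power series $G_k^\beta(w)$ over any extension of $\C$.

\begin{Proposition}\label{pr3.1}
We have
\begin{equation}\label{3.3}
\cE=1+\sum_{k,\beta}H_k^\beta(\hw)\,t^k\xi^\beta .
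\end{equation}
Moreover, $e^{t\delta}\theta=\theta(x+\hw)\cE$ for every polynomial $\theta(x)$.
\end{Proposition}

\begin{proof}
Consider the map $G(w)[a]\mapsto G(\hw)a$, where $G\in\K[[w]]$ and $a\in\C[t^{\pm1},\xi]$. It respects the last relation in \eqref{2.1}. The operators $\hw_i$ commute with $\pd_t+P$, and $G(\hw)\xi_i=\xi_iG(\hw)+(\pd_{w_i}G)(\hw)$. Hence the map transforms $\pd_t$ into $\pd_t+P$, and $\pd_{x_i}$ at fixed $y$ into $\pd_{x_i}+\xi_i$. The image of $\theta(y)\cH$ is therefore the power series solution of $\pd_tX=\delta X$ with initial value $\theta(x+\pd_\xi)1=\theta(x)$.
\end{proof}

Let $\cD$ be the ring of differential operators in $\xi$ with coefficients in $\C(t,\xi)$.

\begin{Corollary}\label{co3.2}
\begin{enumerate}[\rm(a)]
\item If $\cH$ is finite, there is $j_0$ such that $\cE_j\in\sum_{i\leq j_0}\cD\cE_i$ for all $j$.
\item Let $\Lambda$ be a subring of $\operatorname{Frac}\K[[w]]$ which contains $\C[w]$ and is stable under $\pd_w$. If every $\cE_j$ is a finite sum of terms $G(tv)t^k\xi^\beta$ with $G\in\Lambda$, then all $H_k^\beta$ belong to $\Lambda$.
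\end{enumerate}
\end{Corollary}

\begin{proof}
We have $(\pd_wG)(tv)=(tP'')^{-1}\pd_\xi\bigl(G(tv)\bigr)$. By \eqref{3.1} and \eqref{3.3}, all $\cE_j$ lie in the $\cD$-module generated by $1$ and the $H_k^\beta(tv)$. Since $\cD$ is Noetherian, (a) follows.

The component of degree $d$ of the sum in \eqref{3.3} is the sum of the terms $H_k^\beta(tv)t^k\xi^\beta$ of degree $d$, plus a $\C[t,\xi]$-linear combination of $w$-derivatives of coefficients from terms of larger degree. Using \eqref{3.2}, we obtain (b) by descending induction on $d$.
\end{proof}

\section{The wave operator}\label{se4}

The equation $\cL\circ S=S\circ P$ can be solved by repeated integration along the lines $x+sv(\xi)$. We show that if $\cH$ is finite, none of these integrations leads outside $\K(\xi)$.

Consider the derivation $\dd=\pd_t-D$ of $\M$. Its field of constants is $C=e^{tD}\K(\xi)$, which consists of the series $f(x+tv,\xi)$ with $f\in\K(\xi)$. Let $\F$ be the field generated by $\K(\xi)$ and $C$. It contains $t$, and it is stable under $\pd_x$, $\pd_t$ and $\pd_\xi$. Define
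$$\cF_{-1}=0,\qquad \cF_l=\text{the $\F$-span of }\{f\in\M:\ \dd f\in\cF_{l-1}\}.$$
Thus $\cF_0=\F$, and $\cF_l$ consists of the iterated integrals of length at most $l$. The derivations $\pd_{x_i}$, $\pd_t$ and $\pd_{\xi_i}-t(\pd_{\xi_i}v)\cdot\pd_x$ commute with $\dd$, so each $\cF_l$ is stable under $\pd_x$, $\pd_t$ and $\pd_\xi$. The next lemma is a version of the familiar independence of iterated integrals, cf.~\cite{DDMS}.

\begin{Lemma}\label{le4.1}
Suppose that $\dd I=g\in\K(\xi)$ and that $I^l\in\cF_{l-1}$ for some $l\geq1$. Then $g\in D\,\K(\xi)$.
\end{Lemma}

\begin{proof}
If a differential module over a field is spanned by horizontal vectors, then so is every submodule. Indeed, in a horizontal basis, a vector of the submodule with minimal support and one coordinate equal to $1$ is horizontal, and such vectors span the submodule.

Assume that $I\notin\F$. The derivative of a polynomial $aI^m+bI^{m-1}+\cdots$ over $\F$, with $a\neq0$ and $m\geq1$, has degree at least $m-1$ in $I$. Otherwise $a$ and $maI+b$ would be constants, and $I$ would lie in $\F$. Applied to a monic minimal polynomial, this shows that $I$ is transcendental over $\F$. By the first paragraph, $\F[I]\cap\cF_j$ is spanned modulo $\F[I]\cap\cF_{j-1}$ by elements whose derivatives lie in $\F[I]\cap\cF_{j-1}$. By induction, it consists of polynomials of degree at most $j$ in $I$. This contradicts the hypothesis, so $I\in\F$.

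Let $A=\K(\xi)[C]$. The nonzero ideal $\{a\in A:aI\in A\}$ is stable under $\dd$, so it contains a nonzero constant. Hence $I\in A$. Expand $I$ in a $\K(\xi)$-basis of $A$ which consists of constants and contains $1$. The coefficient $J$ of $1$ satisfies $-DJ=g$.
\end{proof}

From now on we write $\rho$ for the operator $\rho(\xi,\pd_x)$. Then $P\circ X-X\circ P=(D+\rho)X$, and $t\rho$ lowers the degree.

\begin{Theorem}\label{th4.2}
If $\cH$ is finite, there is a formal pseudo-differential operator $S=1+\psi_1+\psi_2+\cdots$, with $\psi_j\in\K(\xi)$ of degree $-j$, such that $\cL\circ S=S\circ P$. Moreover,
\begin{equation}\label{4.1}
\cE=S\circ e^{t\rho}e^{tD}(S^{-1}).
\end{equation}
\end{Theorem}

\begin{proof}
Suppose that $\bar S=1+\psi_1+\dots+\psi_{r-1}$ satisfies $\bar S^{-1}\circ\cL\circ\bar S=P+E$, where $E$ has degree at most $N-1-r$. This holds for $r=1$. Let $g$ be the component of $E$ of degree $N-1-r$. To continue the induction we must solve $D\psi_r=-g$ in $\K(\xi)$. Any solution yields a homogeneous one, by expanding $\psi_r(x,s\xi)$ at $s=\infty$.

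The symbol $Y=e^{-t\rho}(\bar S^{-1}\circ\cE)$ satisfies $\dd Y=e^{-t\rho}(E\circ e^{t\rho}Y)$. In components,
$$Y_0=1,\qquad \dd Y_j=gY_{j-r}+\sum_{i<j-r}E_{ji}Y_i,$$
where the $E_{ji}$ are differential operators in $x$ over $\K(\xi)[t]$. Put $I=Y_r$, so that $\dd I=g$. By induction,
$$Y_j\in\cF_{\lfloor j/r\rfloor}\qquad\text{and}\qquad Y_{lr}-I^l/l!\in\cF_{l-1}.$$
The same relations hold for the components of $\cE=\bar S\circ e^{t\rho}Y$, since $\cE_j-Y_j$ is an $\F$-linear combination of derivatives of the $Y_i$ with $i<j$. On the other hand, Corollary~\ref{co3.2}(a) gives $\cE_{lr}\in\cF_{j_0}$. Thus $I^l\in\cF_{l-1}$ for $l>j_0$, and Lemma~\ref{le4.1} provides $\psi_r$.

Finally, \eqref{4.1} follows from the identity $\delta(S\circ X)=S\circ(D+\rho)X$.
\end{proof}

\section{Rationality of the coefficients}\label{se5}

\begin{Theorem}\label{th5.1}
If the heat kernel of $\cL$ is finite, then the $u_\gamma$ are rational functions.
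\end{Theorem}

Throughout this section $\cH$ is finite, and $S$ is the operator in Theorem~\ref{th4.2}. Let $\sigma_1,\sigma_2:\K\to\tK$ be two embeddings of differential fields over $\C(x)$. We set
$$T=\sigma_1(S)\circ\sigma_2(S)^{-1},\qquad X=T\circ\sigma_2(\cE).$$
Then $X|_{t=0}=T$ and
\begin{equation}\label{5.1}
\sigma_1(\cL)\circ T=T\circ\sigma_2(\cL).
\end{equation}
Exchanging the embeddings replaces $T$ by $T^{-1}$. We first transfer the finiteness of $\cH$ to $X$.

\begin{Lemma}\label{le5.2}
\begin{enumerate}[\rm(a)]
\item For all $j$ we have $X_j\in\sum_{i\leq j_0}\cD X_i$.
\item There is a nonzero $G\in\tK[[w]]$ such that all components of $G(\hw)X$ lie in $\tK[\xi][[t]]$.
\item Suppose that $T=1+T_r+T_{r+1}+\cdots$, and let $G_*$ be the lowest homogeneous part of $G$. Then $G_*(\hw)T_r\in\tK[t,\xi]$ and $DT_r\in\tK[\xi]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R\subset\K[[w]]$ be the ring spanned by the series $f(x)g(x+w)$ with $f,g\in\K$. If $g_1,\dots,g_m\in\K$ are linearly independent over $\C$, one of their generalized Wronskians is nonzero. The series $g_i(x+w)$ are then linearly independent over every extension of $\K$. Therefore
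$$\phi:\ f(x)g(x+w)\mapsto(\sigma_1f)(x)\,(\sigma_2g)(x+w)$$
is a well-defined injective homomorphism $R\to\tK[[w]]$, and it fixes $w$.

The graded ring $R'=\bigoplus_{k,\beta}R|_{w=tv}\,t^k\xi^\beta$ has field of fractions $\F$. By \eqref{3.2}, $\phi$ extends to an embedding $\F\to\tK(\xi)((t))$ fixing $t$ and $\xi$. For $f\in\K(\xi)$ we have $\phi(f)=\sigma_1f$ and $\phi(e^{tD}f)=e^{tD}\sigma_2f$. Hence $\phi$ commutes with all the derivations, and by \eqref{4.1},
\begin{equation}\label{5.2}
\phi(\cE)=\sigma_1(S)\circ e^{t\rho}e^{tD}\bigl(\sigma_2(S)^{-1}\bigr)=X.
\end{equation}
Now (a) follows from Corollary~\ref{co3.2}(a).

By \eqref{4.1}, each $\cE_j$ is a quotient of homogeneous elements of $R'$. A nonzero homogeneous element of $R'$ divides its norm over $R[t^{\pm1}]$, which has the form $F(tv)t^k$ with $0\neq F\in R$. So Corollary~\ref{co3.2}(b) shows that $H_k^\beta\in\operatorname{Frac}R$. Choose a common denominator $F\in R$ for these finitely many series. Then
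$$F(\hw)\cE=F(\hw)1+\sum_{k,\beta}(FH_k^\beta)(\hw)\,t^k\xi^\beta .$$
By \eqref{3.1}, each component of this equation is an identity in $\F$. Applying $\phi$, we obtain (b) with $G=\phi(F)$.

Assign the height $j+l$ to the term with $t^l$ in the component of degree $-j$ of a symbol. Each $\hw_i$ raises the height by one, and $X-\sigma_2(\cE)$ equals $T_r$ plus terms of height greater than $r$. The lowest terms of $G(\hw)(X-\sigma_2(\cE))$ give the first claim in (c). By \eqref{5.1}, $DT_r$ is the component of degree $N-1-r$ of $\sigma_2(\cL)-\sigma_1(\cL)$, which gives the second.
\end{proof}

The condition on $T_r$ in part (c) leaves very few possibilities for its poles.

\begin{Lemma}\label{le5.3}
There is a nonzero polynomial $\Pi\in\C[\xi]$, depending only on $P$, with the following property. Let $\Bbbk$ be an extension of $\C$, and let $h\in\Bbbk(\xi)$ be homogeneous, with denominator $b$ in lowest terms. Suppose that $G(\hw)h\in\Bbbk[t,\xi]$ for some nonzero homogeneous $G\in\Bbbk[w]$. Then:
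\begin{enumerate}[\rm(a)]
\item every irreducible factor of $b$ divides $\Pi$;
\item for $0\neq\eta\in\C^n$, the greatest common divisor of $b$ and $\pd_\eta P$ is either a constant or a linear form vanishing at $\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Euler's identity gives
\begin{equation}\label{5.3}
(N-1)\,dP=\xi\cdot dv .
\end{equation}
Hence two local inverses of $v$ on which $P$ agrees must coincide. It follows that the constructible set
$$\Sigma=\{\xi:\ v(\tilde\xi)=v(\xi)\text{ and }P(\tilde\xi)=P(\xi)\text{ for some }\tilde\xi\neq\xi\}$$
is not Zariski dense. Let $\Pi$ be a nonzero multiple of $\det P''$ which vanishes on $\Sigma$.

We may assume that $\Bbbk$ is algebraically closed. Let $q$ be an irreducible factor of $b$, of multiplicity $\mu$, and let $Y=\{q=0\}$ and $d=\deg G$. The coefficient of $t^{d-i}$ in $G(\hw)h$ has a pole of order at most $\mu+i$ on $Y$. The corresponding leading coefficient is a nonzero multiple of the coefficient of $s^i$ in $G(v+s\nabla q)$. Therefore $G(v+s\nabla q)=0$ on $Y$ for all $s$. This is impossible if $n=1$, so let $n\geq2$. The image of $Y\times\Bbbk$ under
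$$\Phi(\xi,s)=v(\xi)+s\nabla q(\xi)$$
is irreducible, lies in $\{G=0\}$, and contains the conical hypersurface $Z=v(Y)$. Thus
\begin{equation}\label{5.4}
\Phi(Y\times\Bbbk)=Z .
\end{equation}

(a) Suppose that $q$ does not divide $\Pi$. Take a generic point $\xi_0\in Y$, and let $\eta\neq0$ be normal to $Z$ at $w_0=v(\xi_0)$. Near $(\xi_0,0)$, the map $\Phi$ is a submersion onto $Z$, so $\Phi^{-1}(w_0)$ is a smooth curve there. At the points of this curve $\eta$ annihilates the image of $d\Phi$, which means that
$$\eta\cdot\nabla q=0\qquad\text{and}\qquad (P''+sq'')\eta\in\Bbbk\,\nabla q .$$
These relations say that the kernel of $d\Phi$ is spanned by a vector whose $\xi$-component is $\eta$. The curve therefore projects to the line $\xi_0+\lambda\eta$. On it we have $\eta\cdot v=\eta\cdot(w_0-s\nabla q)=0$, because $Z$ is a cone. Hence $P(\xi_0+\lambda\eta)$ does not depend on $\lambda$. The coefficients of $\lambda^N$ and $\lambda^{N-1}$ give
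\begin{equation}\label{5.5}
P(\eta)=0,\qquad \xi_0\cdot v(\eta)=0 .
\end{equation}
By continuity, \eqref{5.5} holds at every point of $Y$ lying over a smooth point of $Z$.

The conormal bundle of $Z$ is Lagrangian and lies in $\{P(\eta)=0\}$, so the Hamiltonian vector field of $P(\eta)$ is tangent to it. Thus $Z$ contains the line $w_0+\lambda v(\eta)$, and $\eta$ is normal to $Z$ along this line. Let $\Gamma$ be the irreducible component through $\xi_0$ of the preimage of this line under $v$. Since $P''(\xi_0)$ is invertible, $\Gamma\subset Y$. By \eqref{5.3} and \eqref{5.5}, $P$ is constant on $\Gamma$.

At a place of $\Gamma$ at infinity, the pole order of $v$ is $N-1$ times that of $\xi$, because $P$ is nonsingular. So the function $\lambda$ on $\Gamma$ has degree at least $N-1\geq2$. A generic point of $\Gamma$ therefore belongs to $\Sigma$. Hence $\Pi(\xi_0)=0$, a contradiction.

(b) If $q$ divides $\pd_\eta P=\eta\cdot v$, then $Z$ is the hyperplane $\eta\cdot w=0$. By \eqref{5.4}, $\pd_\eta q$ vanishes on $Y$, and hence identically. So $\gcd(b,\pd_\eta P)$ is invariant under translation by $\eta$, and its order of vanishing at $\eta$ equals its degree. But the gradient of $\pd_\eta P$ at $\eta$ is $(N-1)v(\eta)\neq0$, so this order is at most one.
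\end{proof}

For $T_1$ we can also exclude the linear factors in part (b), by using $T$ and $T^{-1}$ together.

\begin{Lemma}\label{le5.4}
The denominator of $T_1$ is prime to $\pd_\eta P$ for every nonzero $\eta\in\C^n$.
\end{Lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{le5.2}(c) and \ref{le5.3}, after a complex linear change of coordinates, $T_1$ has a pole on $\xi_1=0$, we have $\eta=(0,1,0,\dots,0)$, and $v_2=\xi_1Q$ with $Q_0=Q|_{\xi_1=0}\neq0$. The map $v$ sends $\{\xi_1=0\}$ onto $\{w_2=0\}$.

Write the series in Lemma~\ref{le5.2}(b) as $G=w_2^mF$, with $F$ not divisible by $w_2$. Then $F(tv)$ does not vanish on $\xi_1=0$. Each component of $\hw_2^mX$ has a pole of finite order on $\xi_1=0$, and by \eqref{3.1} the first component with a pole would produce one in $G(\hw)X$. Therefore
\begin{equation}\label{5.6}
(t\xi_1Q+\pd_{\xi_2})^mX\quad\text{has no pole on }\xi_1=0 .
\end{equation}

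Expand all components in Laurent series in $\xi_1$, and give the weight $i-j$ to the term with $\xi_1^{-i}$ in the component of degree $-j$. If $Y=\sum_{j\geq0}Y_j$, then
$$Y_j=\frac{(\hw_2Y)_j-\pd_{\xi_2}Y_{j-1}}{t\xi_1Q}.$$
So if the weights of $\hw_2Y$ are at most $c$, those of $Y$ are at most $c+1$. By \eqref{5.6}, the weights of $X$, and hence of $T$, are bounded above. The same is true for $T^{-1}$.

The derivative $\pd_{\xi_1}$ preserves weights, while the other $\pd_{\xi_i}$ lower them. Thus the parts of highest weight multiply as pseudo-differential operators in the single variable $x_1$, with $\xi_2,\dots,\xi_n$ as parameters. This product, which we denote by $*$, has no zero divisors. Both $T$ and $T^{-1}$ contain the term $1$, so their highest weights must be zero. Their parts of weight zero,
$$\kappa=1+\sum_{j\geq1}\kappa_j\,\xi_1^{-j}\qquad\text{and}\qquad\bar\kappa=1+\sum_{j\geq1}\bar\kappa_j\,\xi_1^{-j},$$
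satisfy $\kappa*\bar\kappa=1$. The polar part of $T_1$ is $\kappa_1/\xi_1$.

The part of highest weight of $X$ is also $\kappa$. By \eqref{5.6}, $(t\xi_1Q_0+\pd_{\xi_2})^m\kappa$ contains no negative powers of $\xi_1$. The coefficients of $t^m$ and $t^0$ show that $\kappa$ is a polynomial in $\xi_1^{-1}$ and in $\xi_2$. The same holds for $\bar\kappa$. Since $\xi_2$ is central for $*$, neither $\kappa$ nor $\bar\kappa$ depends on $\xi_2$.

The part of weight $N-1$ of the equation $\sigma_1(\cL)\circ T-T\circ\sigma_2(\cL)=0$ is $v|_{\xi_1=0}\cdot\pd_x\kappa=0$. We differentiate this in $\xi_2$ and use $\pd_{\xi_2}v=\nabla(\xi_1Q)$, which gives $Q_0\,\pd_{x_1}\kappa=0$. Likewise $\pd_{x_1}\bar\kappa=0$. So $\kappa\bar\kappa=1$ as an ordinary product of polynomials in $\xi_1^{-1}$. Hence $\kappa=1$, and $T_1$ has no pole on $\xi_1=0$, a contradiction.
\end{proof}

The last lemma allows us to pass from Taylor series to functions.

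\begin{Lemma}\label{le5.5}
If the Taylor series of $u\in C^\infty(\Omega)$ at every point is rational, then $u$ is a rational function.
\end{Lemma}

\begin{proof}
It suffices to show that $u$ is analytic on every diameter, so let $n=1$. Let $r(x)$ be the rank of the infinite Hankel matrix with entries $u^{(i+j)}(x)/(i+j)!$, $i,j\geq0$. By Kronecker's theorem \cite[Chapter XV, \S10]{Gant}, $r(x)$ is finite and the leading minor of size $r(x)$ is nonzero. For a rational function, $r$ depends only on the degrees of the numerator and the denominator. If $r\leq r(p)$ near $p$, the vanishing of the leading minor of size $r(p)+1$ is a nonsingular analytic differential equation for $u$, and so $u$ is analytic near $p$.

Suppose that the closed set $A$ of points where $u$ is not analytic is nonempty. The sets $\{r\leq d\}$ are closed, so by Baire's theorem there is an open interval $J$ meeting $A$ such that $r$ is bounded on $J\cap A$. Let $p$ maximize $r$ on $J\cap A$. On each component of $J\setminus A$ the function $u$ is rational, and $r$ equals its value at an endpoint lying in $J\cap A$. Thus $r\leq r(p)$ on $J$, which contradicts $p\in A$.
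\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5.1}]
By Lemma~\ref{le5.5}, it is enough to prove that $\K=\C(x)$. Let $\K_j$ be the smallest differential subfield of $\K$ over which $\psi_1,\dots,\psi_j$ are defined. Then $\K_0=\C(x)$, and $\K_N=\K$ because $\cL=S\circ P\circ S^{-1}$. Assume that $\K\neq\C(x)$, and let $r\geq1$ be the least index with $\K_r=\K$.

{\em Step 1.} Let $\sigma_1$ and $\sigma_2$ agree on $\K_{r-1}$. Then $T=1+T_r+\cdots$ with $T_r=\sigma_1\psi_r-\sigma_2\psi_r$. We claim that
\begin{equation}\label{5.7}
\pd_x^\gamma T_r=0\qquad\text{for }|\gamma|=l,
\end{equation}
where $l$ does not depend on the embeddings.

Suppose that $T_r\neq0$, and write $T_r=a/b$ in lowest terms. By Lemmas~\ref{le5.2}(c) and \ref{le5.3}(a), we can take $b\in\C[\xi]$. There are finitely many possibilities for $b$, since its degree is bounded in terms of $\psi_r$. By Lemma~\ref{le5.3}(b) if $r\geq2$, and by Lemma~\ref{le5.4} if $r=1$,
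$$\deg\gcd(b,\pd_\eta P)<r\qquad\text{for all }\eta\neq0 .$$
By Lemma~\ref{le5.2}(c), $Da\equiv0\pmod b$. This is a homogeneous first-order system with constant coefficients for the coefficients of $a$. Its symbol at $\eta$ is the map $a\mapsto a\,\pd_\eta P \bmod b$ on forms of degree $\deg b-r$, which is injective for all $\eta\neq0$. By the Nullstellensatz, the maximal minors of the symbol generate an ideal containing all monomials of some degree $l$. Cramer's rule now gives \eqref{5.7}.

{\em Step 2.} The ring $\K\otimes_{\K_{r-1}}\K$ is reduced, and its minimal primes are differential ideals. Hence every element of $\K\setminus\K_{r-1}$ has different images under some pair of embeddings as in Step 1. By \eqref{5.7}, it follows that $\pd_x^\gamma\psi_r\in\K_{r-1}(\xi)$ for $|\gamma|=l$.

The differential field $\K$ is generated over $\K_{r-1}$ by the values of $\psi_r$ at finitely many points $\xi\in\C^n$. Adjoin the derivatives of these values to $\K_{r-1}$ one at a time, starting with those of highest order. The last proper extension has the form
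$$\K=\K'(z),\qquad z\notin\K',\qquad \pd_{x_i}z\in\K',$$
where $\K'\supset\K_{r-1}$ is a differential field. The element $z$ is transcendental over $\K'$. Indeed, a minimal equation $z^m+fz^{m-1}+\dots=0$ would imply that $mz+f$ is a constant.

{\em Step 3.} Let $\tK=\K(c)$, where $c$ is a new transcendental constant. Let $\sigma_2$ be the inclusion, and let $\sigma_1$ fix $\K'$ and send $z$ to $z+c$. By \eqref{5.7}, $T_r=\psi_r(z+c)-\psi_r(z)$ is a polynomial in $x$ over $\C(c,\xi)$, so it does not depend on $z$. Thus $\pd\psi_r/\pd z$ does not depend on $z$. Since $\psi_r\notin\K'(\xi)$, we get
$$T_r=c\,\pd\psi_r/\pd z\neq0 .$$

Consider the degree in $c$ of elements of $\K(\xi)(c)$. It is not raised by $\pd_x$ or $\pd_\xi$. By \eqref{5.2}, for each $j$ the coefficients of the series $X_j$ have bounded degree in $c$. By Lemma~\ref{le5.2}(a), there is one bound for all $j$. So the components of $T$ have a maximal degree $d\geq1$ in $c$, and similarly those of $T^{-1}$ have a maximal degree $d'\geq0$. The coefficient of $c^{d+d'}$ in the expansion of $T\circ T^{-1}$ at $c=\infty$ is a product of two nonzero symbols over $\K$, and is therefore nonzero. This contradicts $T\circ T^{-1}=1$.
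\end{proof}

\section{Operators with a finite heat kernel}\label{se6}

The {\em $x$-degree} of a rational function is the degree in $x$ of its numerator minus that of its denominator. The function {\em vanishes at infinity} if its $x$-degree is negative.

Suppose that the $u_\gamma$ are rational, and let $\{\ell=0\}$ be an irreducible component of their polar set. Let $\cO$ be the ring of formal power series at a smooth point of the polar set lying on this component. We say that $\cL$ satisfies the {\em locus condition} on $\{\ell=0\}$ if, at some such point, there are a vector space $W$ and an integer $m\geq0$ with
\begin{equation}\label{6.1}
\ell^m\cO\subset W\subset\ell^{-m}\cO,\qquad \cL W\subset W .
\end{equation}
For a given $m$, this involves only finitely many Laurent coefficients of $\cL$ along $\ell=0$. The locus equations for Schr\"odinger operators are used in this form in \cite[Section~3]{CFV}.

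\begin{Theorem}\label{th6.1}
Let $P$ be a nonsingular form of degree $N\geq3$, and let $\cL$ be an operator of the form \eqref{1.1} with smooth coefficients on a ball. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The heat kernel of $\cL$ is finite.
\item The $u_\gamma$ are rational and vanish at infinity, their polar set is a finite union of hyperplanes, and $\cL$ satisfies the locus condition on each of them.
\item The $u_\gamma$ are rational and vanish at infinity, and $\cL\cV=\cV P(\pd)$ for some nonzero differential operator $\cV$ with rational coefficients.
\item There are a nonzero polynomial $\theta(x)$ and an integer $M\geq1$ such that
$$\sum_{j=0}^M(-1)^j\binom Mj\cL^{M-j}\,\theta(x)\,P(\pd)^j=0 .$$
\end{enumerate}
\end{Theorem}

Condition (iv), which reads $\delta^M\theta=0$, is the one in \cite{BM}. The passage from \eqref{6.1} to (iv) below follows Chalykh's argument for Schr\"odinger operators, and \eqref{6.3} is Berest's formula; see \cite[Theorem~3.1]{CFV} for both. The proof that the poles lie on hyperplanes extends a result of Berest and Veselov \cite{BV98}.

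\begin{proof}[Proof of the equivalence {\rm(i)}$\Leftrightarrow${\rm(iv)}]
If (iv) holds, then $a=e^{t\delta}\theta$ is a polynomial in $t$ and $\xi$, and $[a]$ solves \eqref{1.1}. The amplitude $a$ equals $\theta(x+tv)$ plus terms of negative degree. So $[a]$ equals $\theta(y)[1]$ plus finitely many multiples of $t^k[\xi^\beta]$ with $k\geq1$. By uniqueness, $\theta(y)\cH=[a]$ wherever $\theta(y)\neq0$, and (i) follows by continuity.

Conversely, assume (i). By Theorem~\ref{th5.1} we have $\K=\C(x)$, and by \eqref{4.1} the $\cE_j$ are rational in $x,t,\xi$. Let $f=0$ be the reduced equation of the polar set of $\cL$, and put $y=x+tv$. We claim that $\cE_j$ belongs to
$$A=\C[x,t,\xi,1/f(x),1/f(y)].$$
Since $\dd\cE=\cR\cE$, we may assume by induction that $j\geq1$ and $\dd\cE_j\in A$. In the coordinates $(y,t,\xi)$ we have $\dd=\pd_t$, so any additional pole of $\cE_j$ has an equation independent of $t$. Thus $\cE_j=a/(g(y,\xi)f(x)^m)$ with polynomials $a$ and $g$. Let $q$ be an irreducible factor of $g$ which does not divide $f(y)$. Modulo $q$, the function $a/f(x)^m$ is independent of $t$ and vanishes at $t=0$. Hence $q$ divides $a$ and can be canceled. This proves the claim.

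By Corollary~\ref{co3.2}(b), $H_k^\beta\in\C[x,y,1/f(x),1/f(y)]$. Choose a power $\theta$ of $f$ such that all $\theta(x)\theta(y)H_k^\beta$ are polynomials. By Proposition~\ref{pr3.1}, $\theta\,e^{t\delta}\theta$ is a polynomial in $x,t,\xi$, and this gives (iv). It also shows that
\begin{equation}\label{6.2}
\theta\cL^j\theta\quad\text{has polynomial coefficients for all }j\geq0,
\end{equation}
since $\cL^j\circ\theta=\sum_i\binom ji(\delta^i\theta)\circ P^{j-i}$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} and {\rm(iii)}]
Let $\theta$ be as above, with degree $d$ and leading form $\theta^+$. Suppose that the symbol $u=\cL-P$ has nonnegative $x$-degree, with leading part $u^+$. Then $\delta^j\theta$ has the nonzero leading part $(u^+)^j\theta^+$ for every $j$, contrary to (iv). So the $u_\gamma$ vanish at infinity, and $\delta$ lowers the $x$-degree.

Note that an element $a\in\C(x)[\xi]$ with $Da=0$ is a polynomial in $x$. Indeed, a pole on $\ell=0$ would force $v(\xi)\cdot\nabla\ell=0$ on $\ell=0$ for all $\xi$. The leading component of the last nonzero symbol $\delta^j\theta$ is annihilated by $D$, so its $x$-degree is nonnegative, and $j\leq d$. Hence the operator
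\begin{equation}\label{6.3}
\cV=\frac1{d!}\,\delta^d\theta
\end{equation}
satisfies $\cL\cV=\cV P(\pd)$. Its principal symbol is $b(\xi)=\theta^+(v(\xi))\neq0$. This proves (iii).

Write $\cV(x,\xi)/b(\xi)=1+\sum_j\varphi_j$, with $\varphi_j$ of degree $-j$, and let $u^{(i)}$ be the component of $u$ of degree $i$. The equation $\delta\cV=0$ expresses $D\varphi_j+u^{(N-1-j)}$ as a differential polynomial in the $\varphi_i$ and $u^{(N-1-i)}$ with $i<j$. So for a component $\{\ell=0\}$ of the polar set of $\cL$ there is a first $\varphi_j$ with a pole on it, and $D\varphi_j+u^{(N-1-j)}$ is regular there.

Let $c(x,\xi)$ be the leading polar coefficient of $\varphi_j$, at a generic point $x$ of this component. Then both $c\,b$ and $c\;v\cdot\nabla\ell(x)$ are polynomials in $\xi$, while $c$ has negative degree. So $v\cdot\nabla\ell(x)$ vanishes on some irreducible component $Y$ of $\{b=0\}$, and $v(Y)$ is the hyperplane with normal $\nabla\ell(x)$. There are finitely many $Y$. Hence the direction of $\nabla\ell$ is constant on $\{\ell=0\}$, which is therefore a hyperplane. Finally, by \eqref{6.2}, the space $W=\sum_j\cL^j\theta\cO$ satisfies \eqref{6.1}.
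\end{proof}

\begin{proof}[Proof that each of {\rm(ii)} and {\rm(iii)} implies {\rm(iv)}]
We first check that (iii) implies the locus condition on each component $\{\ell=0\}$. In local coordinates $(z,z')$ with $z=\ell$, write
$$\cV=\sum_{i\geq s}z^ic_i(z\pd_z),\qquad c_s\neq0,$$
where the $c_i(\lambda)$ are polynomials whose coefficients are differential operators in $z'$. At a generic point, the principal symbol of $c_s(j)$ is nonzero for all large integers $j$. By the formal Cauchy--Kovalevskaya theorem, $c_s(j)$ is then surjective on $\C[[z']]$. Hence $\cV z^j\cO=z^{j+s}\cO$ for large $j$, and $W=\cV\cO$ satisfies \eqref{6.1}.

In both cases, let $\theta$ be a high power of the equation of the polar set. By \eqref{6.1}, $\theta\cL^j\theta$ preserves $\cO$ at a point of each component, so its coefficients have no poles. Thus $\theta\,\delta^j\theta$ is a polynomial. Its $x$-degree is at most $2\deg\theta-j$, so it vanishes for large $j$.
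\end{proof}

The locus condition gives precise information on the singularities, even on characteristic hyperplanes. Choose affine coordinates $(x_1,x')$ in which a given polar hyperplane is $x_1=0$, and let $\xi_1^e\,p(\xi')$ be the leading term of $P$ as a polynomial in $\xi_1$. Since $P$ is nonsingular, $e$ is $N$ or $N-1$. Expand
$$\cL=\sum_{i\leq s}x_1^{-i}\,b_i(x_1\pd_{x_1}),\qquad b_s\neq0,$$
where the coefficients of the polynomials $b_i(\lambda)$ are differential operators in $x'$.

\begin{Proposition}\label{pr6.2}
If $\cH$ is finite, then $s=e$ and $b_e(\lambda)=p(\pd_{x'})\prod_{i=1}^e(\lambda-m_i)$. The exponents $m_i$ are integers, pairwise incongruent modulo $e$, with sum $\binom e2$. They do not form the set $\{0,1,\dots,e-1\}$.
\end{Proposition}

\begin{proof}
The operator $P(\pd)$ contributes $p(\pd_{x'})\lambda(\lambda-1)\cdots(\lambda-e+1)$ to $b_e$, while the other terms of $\cL$ contribute polynomials of degree at most $N-2<e$. So $s\geq e$ and $\deg b_s\leq e$.

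Let $\mathbb D$ be the skew field of fractions of the ring of differential operators in $x'$ with rational coefficients. The operator $\cL$ acts on $\mathbb D((x_1))$. Let $W$ consist of the series $F$ for which the orders of the $\cL^jF$ are bounded below. This is an $\cL$-invariant right $\mathbb D$-subspace, and by \eqref{6.2} it contains $x_1^m\mathbb D[[x_1]]$ for large $m$. The coefficient of $x_1^{i-js}$ in $\cL^jx_1^i$ is
$$b_s(i-(j-1)s)\cdots b_s(i-s)\,b_s(i).$$
Hence $b_s$ has an integer root in every residue class modulo $s$. This gives $s=e$ and the factorization. Among the terms of order $N-e$ in $\pd_{x'}$, the $u_\gamma$ contribute only powers $\lambda^i$ with $i\leq e-2$. So $\sum m_i=\binom e2$.

Suppose that the exponents are $0,\dots,e-1$. The displayed product shows that $W$ contains no series of negative order, and that it contains series of every nonnegative order. Thus $W=\mathbb D[[x_1]]$. Then $\cL x_1^i\in\mathbb D[[x_1]]$ for all $i\geq0$, so $\cL$ has no pole on $x_1=0$, a contradiction.
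\end{proof}

\begin{Corollary}\label{co6.3}
If $\cH$ is finite and $\cL-P(\pd)$ has order at most $N-3$, then $\cL=P(\pd)$. In particular, the heat kernel of $P(\pd)+u(x)$ is finite only for $u=0$.
\end{Corollary}

\begin{proof}
On a polar hyperplane, the $u_\gamma$ now contribute only powers $\lambda^i$ with $i\leq e-3$ to the terms of order $N-e$ in $b_e$. So the exponents have the same sum, and the same sum of squares, as $0,\dots,e-1$. Among sets of $e$ distinct integers, $\sum_{i<j}(m_i-m_j)^2$ is minimal only for consecutive ones. The exponents are therefore $0,\dots,e-1$, contrary to Proposition~\ref{pr6.2}. Hence the $u_\gamma$ are polynomials which vanish at infinity, so they are zero.
\end{proof}

\section{Explicit examples}\label{se7}

\begin{Example}[One hyperplane]\label{ex7.1}
Let $\ell=\eta\cdot x+c$ with $\eta\neq0$, and put
$$\cL=P(\pd)-(\pd_\eta^2P)(\pd)\circ\ell^{-2},\qquad \cV=\ell\circ(\pd_\eta P)(\pd)\circ\ell^{-1}.$$
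Intertwining operators of this shape appear in \cite{BK}. From the rule $Q(\pd)\ell=\ell Q(\pd)+(\pd_\eta Q)(\pd)$ we find that $\delta\ell=\cV$ and $\delta\cV=0$. So (iv) holds with $\theta=\ell$, and $\ell(y)\cH=[\ell(x)+t\cV]$. Since $[t\,\pd_\eta P]=(\ell(y)-\ell(x))[1]$, we obtain
$$\cH=[1]+\frac{t}{\ell(y)}\sum_{j=1}^{N-1}\frac{(-1)^j}{\ell(x)^j}\,[\pd_\eta^{j+1}P].$$
We have $\pd_\eta^2P\neq0$, because $N\geq3$ and $v(\eta)\neq0$. Thus every hyperplane occurs for every $P$, including the characteristic ones.
\end{Example}

\begin{Example}[Calogero--Moser operators]\label{ex7.2}
Let $P$ be a nonsingular invariant of a finite Coxeter group. For integer multiplicities, the quantum integral of the Calogero--Moser system with symbol $P$ satisfies (iii), see \cite[Section 4.1]{CFV}. The simplest case is
$$\cL=\sum_{i}\pd_i^3-3m(m+1)\sum_{i<j}\frac{1}{(x_i-x_j)^2}(\pd_i+\pd_j),\qquad m\in\mathbb N .$$
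Operators of this type were studied in \cite{Be,BM}.
\end{Example}

\begin{Example}[A singular symbol]\label{ex7.3}
Let $n=2$ and $P=\xi_1^2Q(\xi)$, for instance $P=\xi_1^2\xi_2^2$. Put $g=x_1+c(x_2)$, where $c$ is an arbitrary analytic function, and let
$$\cV=\pd_1-1/g,\qquad \cL=\cV\,Q(\pd)\,(\pd_1+1/g).$$
Then $\cL$ has the form \eqref{1.1}, and $\cL\cV=\cV P(\pd)$. If we allow powers of $\xi_1^{-1}$ in \eqref{2.1}, then $\cV[\xi_1^{-1}+\xi_1^{-2}/g(y)]$ solves the heat equation. By \eqref{2.1}, it equals
$$[1]-\frac{t}{g(x)g(y)}\left[\frac{v_1}{\xi_1}+\frac{c(x_2)-c(y_2)}{x_2-y_2}\,\frac{v_2}{\xi_1}\right].$$
This amplitude is polynomial in $\xi$ and regular on the diagonal. So for singular $P$, a finite expansion does not force the coefficients to be rational.
\end{Example}

\section{Commuting operators and bispectrality}\label{se8}

For $n=1$, the operators with a finite heat kernel belong to rank-one bispectral rings \cite{Iliev,Wilson}. Theorem~\ref{th6.1} extends this to all $n$. The last step of the proof is the usual exchange of factors in a bispectral Darboux transformation, cf.~\cite{BHY,BK}.

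\begin{Proposition}\label{pr8.1}
Suppose that $\cH$ is finite. Let $\theta$, $\cV$ and $b$ be as in \eqref{6.3}, and put $\Psi(x,\xi)=b(\xi)^{-1}\cV e^{x\cdot\xi}$. There is a nonzero polynomial $h(\xi)$ for which the following hold.
\begin{enumerate}[\rm(a)]
\item Every $g\in\C[P]+h\,\C[\xi]$ is the eigenvalue on $\Psi$ of a differential operator in $x$. These operators form a commutative ring which contains $\cL$ and has field of fractions $\C(\xi)$.
\item Every $g\in\theta^2\,\C[x]$ is the eigenvalue on $\Psi$ of a differential operator in $\xi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The formal transpose of $\cL$ also satisfies \eqref{6.2}, and its lower coefficients vanish at infinity. Applying \eqref{6.3} to it and transposing back, we obtain $\cU\neq0$ with $\cU\cL=P(\pd)\,\cU$. The operators $\cV_0=\theta\cV$ and $\cU_0=\cU\theta$ have polynomial coefficients. The product $\cU\cV$ commutes with $P(\pd)$ and has $x$-degree at most zero. Its leading component is annihilated by $D$, so it is a polynomial in $x$, and hence independent of $x$. Subtracting it and repeating, we find that $\cU\cV=h(\pd)$ for a nonzero polynomial $h$. The operator $\cV q(\pd)\,\cU$ then has the eigenvalue $qh$ on $\Psi$. Since no nonzero differential operator in $x$ annihilates $\Psi$, this proves (a).

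In the skew field of fractions of the Weyl algebra, the relation $\cU_0\theta^{-2}\cV_0=h$ gives $\cV_0h^{-1}\cU_0=\theta^2$. Let $A\mapsto A^\flat$ be the anti-isomorphism to operators in $\xi$ defined by $Ae^{x\cdot\xi}=A^\flat e^{x\cdot\xi}$. Then $\cU_0^\flat\,h(\xi)^{-1}\cV_0^\flat=\theta(\pd_\xi)^2$. So for every polynomial $q$, the operator $b^{-1}\cV_0^\flat\,q(\pd_\xi)\,\cU_0^\flat\,h^{-1}b$ has the eigenvalue $q(x)\theta(x)^2$ on $\Psi$.
\end{proof}

\end{document}
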